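# Infinitely many nodal solutions of concave Robin problems without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papageorgiou, Rădulescu and Repovš proved that a Robin problem with an indefinite potential and reaction $\lambda|u|^{q-2}u+f(z,u)$ has six nontrivial solutions for small $\lambda$, and infinitely many if $f$ is odd. Under weaker hypotheses than those of their six-solution theorem, and without oddness, we obtain infinitely many nodal solutions for each $\lambda>0$. This holds for every potential if $N\le2$, and for a generic potential in every dimension. For $N\ge3$ it holds for every potential if the even part of $f$ vanishes to an explicit order. The main new tools are a reverse Hölder inequality for sign-changing solutions and an acyclicity argument for sublevel sets.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain. Let $1<q<2$, $\xi\in L^s(\Omega)$ with $N<s<\infty$, and $\beta\in W^{1,\infty}(\partial\Omega)$. We study

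$$-\Delta u+\xi(z)u=\lambda|u|^{q-2}u+f(z,u)\ \text{ in }\Omega,\qquad \partial_nu+\beta(z)u=0\ \text{ on }\partial\Omega. \tag{$P_\lambda$}$$

Write $f_e(z,x)=\frac12(f(z,x)+f(z,-x))$. Our hypotheses concern only small $x$, and are understood uniformly for a.e. $z$.

- **(F)** $f$ is a Carathéodory function, and $|f(z,x)|\le\Lambda|x|$ for $|x|\le\delta_0$.
- **(S$_r$)** $f_e(z,x)=o(|x|^{r-1})$ as $x\to0$.

Both (F) and (S$_2$) hold whenever $f(z,x)/x$ converges uniformly to a bounded function as $x\to0$. Thus (S$_2$) imposes no symmetry on such an $f$. We use the exponents

$$\kappa=\frac1q-\frac12,\qquad p=q(1+N\kappa)=q+\frac{N(2-q)}2,\qquad \bar q=\frac{Nq}{N-1},\qquad \alpha=\frac{1+N\kappa}{1+\kappa},$$

with $\bar q=\infty$ if $N=1$.

### Known results

Papageorgiou, Rădulescu and Repovš [16] take $\beta\ge0$, $\xi^+\in L^\infty$, $f$ superlinear at infinity, and $\lambda$ small. They find five nontrivial solutions (Theorem 20). Under their $C^1$ hypotheses $H(f)_4$, which imply (F) and (S$_2$), they find six, one of which is shown to be nodal (Theorem 22). They obtain infinitely many nodal solutions only for odd $f$ (Theorem 23). Their later paper [17], with hypotheses only near zero, gives two nodal solutions in the semilinear case and again needs oddness for a sequence.

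For Dirichlet problems, infinitely many small solutions without oddness were obtained by Hirano [11], Geng [9], Kajikiya [12], and Zhong and Zou [24], for perturbations that are sufficiently small near $x=0$. I have not been able to check the precise thresholds in these papers. As a benchmark I therefore use what the perturbation method gives with the standard estimate $\|u\|_\infty^p\le C\|u\|_q^q$. This is (S$_r$) with

$$r=r_{\rm st}:=q+\frac pq(p-q).$$

For $N=2$ we have $r_{\rm st}=2+(2-q)^2/q>2$, so a general $C^1$ function $f$ is not covered.

Arbitrarily large finite numbers of solutions are known for small perturbations of a fixed odd problem; see, for example, Li and Liu [14]. For superlinear equations, Bahri [2] proved infinite multiplicity for a generic forcing term.

### New results

Say that $(P_\lambda)$ has **property $(\infty)$** if it has a sequence of nodal (sign-changing) solutions converging to $0$ in $C^1(\overline\Omega)$.

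**Theorem 1.** *Assume (F) and (S$_r$), where*

$$r=p\ \text{ if }p\le\bar q,\qquad r>\bar q+\alpha(p-\bar q)\ \text{ if }p>\bar q .$$

*Then $(P_\lambda)$ has property $(\infty)$ for every $\lambda>0$. In particular, (F) suffices if $N=1$, and (F) with (S$_2$) suffices if $N=2$.*

Since $1\le\alpha<p/q$ and $\bar q>q$, this threshold is strictly below $r_{\rm st}$ for all $N$ and $q$.

**Theorem 2.** *Let $N$ be arbitrary, assume (F) and (S$_2$), and fix $\lambda>0$. Let $Y$ be $C(\overline\Omega)$, $L^\infty(\Omega)$ or $L^s(\Omega)$. For all $y$ in a residual subset of $Y$, problem $(P_\lambda)$ with potential $\xi+y$ has property $(\infty)$.*

**Theorem 3.** *Assume (F), and let $\omega(\tau)=\operatorname{ess\,sup}_z\sup_{0<|x|\le\tau}|f_e(z,x)|/|x|$. There are $c,C>0$ such that for $0<\lambda\le1$, problem $(P_\lambda)$ has at least*

$$c\log\frac1{\omega(\delta_0\lambda^{1/(2-q)})}-C$$

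*nodal solutions. Under (S$_2$) this number tends to infinity as $\lambda\to0$.*

So, under the unchanged hypotheses of [16, Theorem 22], "six" becomes "infinitely many" if $N\le2$, and for generic potentials if $N\ge3$. For the remaining potentials the number of nodal solutions tends to infinity as $\lambda\to0$. I do not prove that it is infinite for them. To my knowledge Theorem 1 for $N\ge2$ and Theorem 2 are new. Theorem 3 is a quantitative result of the small-perturbation type.

Theorem 1 rests on the following estimate, which limits how much small solutions can concentrate.

**Theorem 4.** *Let $\Lambda'>0$ and $\alpha'>\alpha$. There are $m_0,C>0$ with the following property. If $u\in W^{2,s}(\Omega)$ solves*

$$-\Delta u=|u|^{q-2}u+Vu,\qquad\partial_nu+\beta u=0,$$

*with $\|V\|_s\le\Lambda'$ and $\|u\|_\infty\le m_0$, then*

$$\|u\|_{\bar q}\le C\|u\|_q\qquad\text{and}\qquad\|u\|_\infty^{\alpha'}\le C\|u\|_q .$$

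## 2. Truncation

Put $\sigma=\lambda^{1/(2-q)}$. The substitution $u\mapsto\sigma u$ turns $\lambda$ into $1$ and $f$ into $\sigma^{-1}f(z,\sigma x)$. It preserves $\Lambda$ and (S$_r$), and replaces $\delta_0$ by $\delta_0/\sigma$. From now on $\lambda=1$.

We use standard linear theory (see [10, 16, 22]). Fix $\mu>0$ so that

$$\|u\|^2=\int_\Omega\big(|\nabla u|^2+(\xi+\mu)u^2\big)+\int_{\partial\Omega}\beta u^2$$

defines an equivalent norm on $H^1=H^1(\Omega)$. The Robin operator $L=-\Delta+\xi+\mu$ has a bounded inverse $L^s\to W^{2,s}$, and $W^{2,s}$ embeds compactly in $C^1(\overline\Omega)$. Weak solutions of $Lu=h$ with $|h|\le C(1+|u|)$ are bounded. The first Robin eigenvalue $\hat\lambda_1$ of $-\Delta+\xi$ has an eigenfunction $\hat u_1$ that is positive in $\Omega$.

Fix $0<\delta\le\min\{1,\delta_0\}$ with $(\Lambda+\mu+|\hat\lambda_1|)\delta^{2-q}\le\kappa/4$. Following Wang [23], we truncate near zero. Let $\zeta:\mathbb R\to[0,1]$ be continuous and even, equal to $1$ on $[-\delta/2,\delta/2]$ and to $0$ outside $(-\delta,\delta)$. For $\theta\in[0,1]$ set

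$$g_\theta(z,x)=|x|^{q-2}x+\zeta(x)\big(f(z,x)-(1-\theta)f_e(z,x)+\mu x\big),\qquad G_\theta(z,x)=\int_0^xg_\theta(z,\tau)\,d\tau,$$

$$J_\theta(u)=\tfrac12\|u\|^2-\int_\Omega G_\theta(z,u)=J_0(u)+\theta P(u),\qquad P(u)=-\int_\Omega\int_0^{u(z)}\zeta f_e\,dx\,dz .$$

The functional $J_0$ is even. Since $\big|g_\theta-|x|^{q-2}x\big|\le\frac\kappa4|x|^{q-1}$, we have

$$\tfrac12|x|^q\le G_\theta\le2|x|^q,\qquad G_\theta-\tfrac12xg_\theta\ge\tfrac\kappa2|x|^q. \tag{1}$$

The second inequality gives

$$J_\theta'(u)u\ge2J_\theta(u)+\kappa\|u\|_q^q,\qquad J_\theta(\tau u)\le\tau^2J_\theta(u)\quad(0\le\tau\le1). \tag{2}$$

The $J_\theta$ are $C^1$ and uniformly coercive, and their gradients are compact perturbations of the identity. Hence the Palais–Smale condition holds jointly in $(\theta,u)$.

**Lemma 5.** *Critical points of $J_\theta$ satisfy $\kappa\|u\|_q^q\le-2J_\theta(u)$. They tend to $0$ in $C^1(\overline\Omega)$ as $J_\theta(u)\to0$, uniformly in $\theta$ and in all $f$ with $|f|\le\Lambda|x|$ on $[-\delta,\delta]$. A nonzero critical point of $J_1$ with $\|u\|_\infty\le\delta/2$ is a nodal solution of $(P_1)$.*

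*Proof.* The inequality follows from (2). Next, $\|u\|_{W^{2,s}}\le C\|u\|_\infty^{q-1}$, and $q-1<1$. So all critical points lie in a fixed compact subset of $C^1(\overline\Omega)$, on which $L^q$ convergence implies $C^1$ convergence.

If $\|u\|_\infty\le\delta/2$, then $u$ solves $(P_1)$. Testing with $\hat u_1$ gives

$$\int_\Omega\big(|u|^{q-2}u+f(z,u)-\hat\lambda_1u\big)\hat u_1=0.$$

The bracket has the strict sign of $u$ wherever $u\neq0$, so $u$ changes sign. ∎

## 3. A criterion for critical values

This section combines the perturbation scheme of Bahri and Berestycki [3] with Bolle's idea [5] of estimating the perturbation only at critical points. Write $J^c=\{J\le c\}$. Constants in Lemma 6 and Proposition 7 depend only on $\Omega,\xi,\beta,\mu,q$.

**Lemma 6.** *There are $t_*,c_1\in(0,1)$ and $C_1$ such that for $0<t<t_*$ and $\theta\in[0,1]$:*

1. *$J_\theta^{-2t}\ne\emptyset$;*
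2. *some continuous linear map $\Pi:H^1\to\mathbb R^n$ with $n\le C_1t^{-N\kappa}$ has no zero on $J_\theta^{-t}$;*
3. *the inclusion $J_\theta^{-t}\subset J_\theta^{-c_1t}$ is null-homotopic.*

*Proof.* Part 1 follows from (1) and $q<2$. For $u\in J_\theta^{-t}$, (1) gives

$$\|u\|^2\le4\|u\|_q^q,\qquad\|u\|_q^q\ge t/2,\qquad\text{hence}\qquad\|u\|\le Ct^{-\kappa}\|u\|_q. \tag{3}$$

For part 2, extend $u$ by a bounded linear extension operator to a cube containing $\Omega$. Divide the cube into $k^N$ equal cubes, and let $\Pi u$ list the averages over them. If $\Pi u=0$, Poincaré's inequality gives $\|u\|_q\le C\|u\|/k$. This contradicts (3) when $k=\lceil C't^{-\kappa}\rceil$ with $C'$ large.

For part 3, let $k=Mt^{-\kappa}$ with $M$ large, and put $\phi=t^{1/q}\sin(kz_1)$. Fix $0\le\chi\in C_c^\infty(\Omega)$ with $\int\chi=1$, and let $\ell(v)=\int v\chi\sin(kz_1)$. Then $|\ell(v)|\le C\|v\|_q$ and $\ell(\phi)\ge t^{1/q}/4$. For $u\in J_\theta^{-t}$, integration by parts and (3) give $|\ell(u)|\le C\|u\|_q/M$.

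Set $u_\tau=(1-\tau)u+\tau\phi$, $a=(1-\tau)\|u\|_q$ and $b=\tau t^{1/q}$. With $C$ independent of $M$,

$$b\le C\|u_\tau\|_q+Ca/M,\qquad a\le\|u_\tau\|_q+Cb.$$

Fix $M$ so large that these give $a+b\le C\|u_\tau\|_q$. Then $\|u_\tau\|_q^q\ge ct$. Also $\|\phi\|\le Ct^{1/2}$, so (3) and the concavity of $x^{q/2}$ give

$$\|u_\tau\|\le C(a+b)^{q/2}\le C\|u_\tau\|_q^{q/2}.$$

For a small constant $\tau_0>0$ we therefore have

$$J_\theta(\tau_0u_\tau)\le(C\tau_0^2-\tfrac12\tau_0^q)\|u_\tau\|_q^q\le-ct.$$

The required homotopy first shrinks $u$ to $\tau_0u$, using (2), and then follows $\tau_0u_\tau$. ∎

**Proposition 7.** *There is $c_*\in(0,1)$ with the following property. Let $0<t<t_*$, and suppose that*

$$|P(u)|<c_*t^{1+N\kappa}\quad\text{whenever }\theta\in[0,1],\ J_\theta'(u)=0,\ -2t\le J_\theta(u)\le-t.$$

*Then $J_1$ has a critical value in $[-2t,-c_*t]$.*

*Proof.* Take $c_*\le c_1$ with $2C_1c_*<1$, and put $m=c_*t^{1+N\kappa}$. The set $\Sigma=\{(\theta,u):-2t\le J_\theta(u)\le-t\}$ is closed and bounded. By the Palais–Smale condition, $\|\nabla J_\theta(u)\|$ is bounded away from zero on $\Sigma\cap\{|P|\ge m\}$.

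At points of this last set choose the vector $-P\nabla J_\theta/\|\nabla J_\theta\|^2$, and at all other points choose $0$. A partition of unity gives a bounded, locally Lipschitz field $Z(\theta,u)$ with

$$|P(u)+J_\theta'(u)Z(\theta,u)|<m\quad\text{on }\Sigma.$$

The time-one map $h$ of $du/d\theta=Z(\theta,u)$ is a homeomorphism of $H^1$. Along trajectories, $|\frac d{d\theta}J_\theta(u(\theta))|<m$ whenever $J_\theta(u(\theta))\in[-2t,-t]$. Thus, if $-2t\le c$ and $c+2m<-t$,

$$J_0^c\subset h^{-1}(J_1^{c+m})\subset J_0^{c+2m}.$$

Suppose $J_1$ has no critical value in $[-2t,-c_*t]$. By the deformation lemma, $J_1^{c+m}$ is a retract of $J_1^{-c_*t}$, so it is contractible by Lemma 6(3). Hence $J_0^c\subset J_0^{c+2m}$ is null-homotopic. Every odd map $S^j\to J_0^c$ therefore extends to a hemisphere, and then to an odd map $S^{j+1}\to J_0^{c+2m}$.

Start with an odd map $S^0\to J_0^{-2t}$, and take $n$ from Lemma 6(2). Since $2nm<t$, after $n$ steps we have an odd map $S^n\to J_0^{-t}$. Composing with $\Pi$ contradicts the Borsuk–Ulam theorem. ∎

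**Proof of Theorem 3.** For $\lambda\le1$ the same $\delta$ works for all the rescaled nonlinearities. By Lemma 5 there is $t_1<t_*$, independent of $\lambda$, such that critical points of $J_1$ with values in $[-2t_1,0)$ are nodal solutions.

Let $\omega=\omega(\delta_0\lambda^{1/(2-q)})$. The critical points in Proposition 7 satisfy

$$|P(u)|\le\omega\int\min\{u^2,\delta^2\}\le\omega\|u\|_q^q\le4\omega t/\kappa.$$

So the proposition applies to each $t=t_1(c_*/4)^j$, $j\ge0$, with $c_*t^{N\kappa}>4\omega/\kappa$. The corresponding intervals $[-2t,-c_*t]$ are disjoint, and there are at least $c\log(1/\omega)-C$ of them. ∎

## 4. The reverse Hölder inequality

The stress-energy tensor of $-\Delta u=|u|^{q-2}u$ is divergence free. Because $q<2$, it becomes positive definite after averaging over lengths larger than the local wavelength $|u|^{1-q/2}=|u|^{q\kappa}$. We adapt Serre's optimal transport proof of compensated integrability [18] to this variable scale. The doubling estimate below is analogous to those for adjoint solutions in [4, 8].

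We take $m_0\le1$, so $u^2\le|u|^q$. Testing the equation with $u$ and using the Sobolev and trace interpolation inequalities gives

$$\int_\Omega|\nabla u|^2\le C\int_\Omega|u|^q. \tag{4}$$

If $N=1$, the function $E=\frac12u'^2+\frac1q|u|^q$ satisfies $|E'|=|Vuu'|\le C|V|E$. Gronwall's lemma and (4) give $\max E\le C\min E\le C\|u\|_q^q$, which proves Theorem 4. Assume now that $N\ge2$.

### 4.1. Local charts

Near each $z_0\in\overline\Omega$ we reduce to an interior equation for a function $v\in W^{2,s}(B_{R_0})$, with $R_0\le1$:

$$-\operatorname{div}(A\nabla v)=a|v|^{q-2}v+Wv. \tag{5}$$

Here $A=A^T$ and $a$ are Lipschitz and independent of $u$, with $A(0)=I$ and $a(0)=1$, and $\|W\|_s\le C$. At an interior point a translation suffices.

At a boundary point we flatten and reflect, in the spirit of [1]. Choose coordinates with $z_0=0$ in which $\Omega$ is locally $\{z_N>\Gamma(z')\}$ and $\nabla\Gamma(0)=0$. For a Lipschitz function $k$ on $\mathbb R^{N-1}$ and a mollifier $\eta_0$, put

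$$Tk(x)=x_N\int k(x'-x_Ny)\eta_0(y)\,dy.$$

After integration by parts, each first derivative of $Tk$ has the form $\int k(x'-x_Ny)\tilde\eta(y)\,dy$ with $\tilde\eta\in C_c^\infty$. So $Tk\in C^{1,1}$. On $\{x_N=0\}$ we have $Tk=0$ and $\partial_NTk=k$.

The map $\Theta(x)=(x'-T(\nabla\Gamma)(x),\ \Gamma(x')+x_N)$ is thus a $C^{1,1}$ boundary chart with $D\Theta(0)=I$. On $\{x_N=0\}$, the vector $\partial_N\Theta$ is normal to $\partial\Omega$. Put

$$k=\beta(x',\Gamma(x'))\sqrt{1+|\nabla\Gamma|^2},\quad b=\exp(Tk),\quad j=\det D\Theta,\quad A_0=j(D\Theta^TD\Theta)^{-1}.$$

Then $v=(u\circ\Theta)/b$ solves (5) in a half-ball, with

$$A=b^2A_0,\qquad a=jb^q,\qquad W=jb^2\,V\circ\Theta+b\operatorname{div}(A_0\nabla b).$$

On $\{x_N=0\}$ we have $\partial_Nv=0$ and $A_{iN}=0$ for $i<N$. Reflect these mixed entries oddly and everything else evenly. This gives (5) in a ball.

In every chart $|v|$ is comparable to $|u|$ at the corresponding point. We decrease $m_0$ whenever we need $\|v\|_\infty$ to be small. By (4),

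$$e:=|\nabla v|^2+|v|^q\qquad\text{satisfies}\qquad\mathcal E:=\int_{B_{R_0}}e\le C\|u\|_q^q .$$

We will use the following fact.

**(N)** *Let $\ell=|v(x_0)|^{q\kappa}>0$. If $|v|\le M|v(x_0)|$ on $B(x_0,\ell)\subset B_{R_0}$, then $|v|\ge|v(x_0)|/2$ on $B(x_0,c\ell)$, where $c=c(M)\in(0,\frac14]$.*

Indeed, $v(x_0+\ell x)/|v(x_0)|$ is bounded by $M$ on $B_1$. It solves a uniformly elliptic equation whose right side is bounded in $L^s$. The interior Hölder estimate gives (N).

### 4.2. Virial estimates

Let $R<R_0$. Below, $C$ is independent of $R$ and of a small parameter $\varepsilon$ until these are fixed, while $C_R$ may depend on $R$. For a vector field $Z$ and a function $h$, put

$$Q(Z,h)=\nabla v\cdot DZ\,\nabla v+\big(h-\tfrac12\operatorname{div}Z\big)|\nabla v|^2+\big(\tfrac1q\operatorname{div}Z-h\big)|v|^q.$$

Suppose $Z$ and $h$ are Lipschitz with compact support in $B_R$. Test (5) with $Z\cdot\nabla v+hv$ and integrate by parts. Since $|A-I|+|a-1|\le CR$ on $B_R$, we get

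$$\int Q(Z,h)\le C\int\Big[(R|DZ|+R|h|+|Z|)e+|v||\nabla v||\nabla h|+|W||v|\big(|Z||\nabla v|+|h||v|\big)\Big]. \tag{6}$$

**Lemma 8.** *Fix $0<\gamma<\alpha$, and let $R,\varepsilon$ be sufficiently small. Suppose that $y\in B_{R/4}$, $0<\rho\le R/32$, and*

$$|v(x)|^{q\kappa}\le\varepsilon(\rho+|x-y|)\quad\text{on }B_R.$$

*Then*

$$\int_{B_{R/2}}(\rho^2+|x-y|^2)^{-\gamma/2}e\le C_R\mathcal E, \tag{7}$$

$$\int_{B(y,8\rho)}e\le C\int_{B(y,\rho)}e+C_R\rho^N\mathcal E. \tag{8}$$

*Proof.* For the moment let $\gamma>0$ be arbitrary. Put

$$w=(\rho^2+|x-y|^2)^{-\gamma/2},\quad\vartheta=\frac{|x-y|^2}{\rho^2+|x-y|^2},\quad X=\pm w\cdot(x-y),\quad h=(a_0+a_1\vartheta)w,$$

with constants $a_0,a_1$. On $B_R$,

$$|X|\le2Rw,\qquad|DX|+|h|\le Cw,\qquad|v|^{q\kappa}(|\nabla w|+|\nabla h|)\le C\varepsilon w.$$

Let $\chi\in C_c^\infty(B_R)$ be a cutoff equal to $1$ on $B_{R/2}$, and let $S=\int\chi^2we$. Apply (6) to $(\chi^2X,\chi^2h)$. Terms containing $\nabla\chi$ are at most $C_R\mathcal E$, because $w\le C_R$ on its support. Since $|v||\nabla v|\le|v|^{q\kappa}e$, the other error terms not containing $W$ are at most $C(R+\varepsilon)S$.

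For the terms with $W$, let $\tilde v=\chi\sqrt w\,v$. Then $\|\nabla\tilde v\|_2^2\le CS+C_R\mathcal E$. Since $s>N$, the Hölder, Sobolev and Poincaré inequalities bound these terms by

$$C\|W\|_s\|\tilde v\|_{2s/(s-2)}\big(R\sqrt S+\|\tilde v\|_2\big)\le CRS+C_R\mathcal E.$$

Altogether,

$$\int\chi^2Q(X,h)\le C(R+\varepsilon)S+C_R\mathcal E. \tag{9}$$

For (7), take the plus sign and $\gamma<\alpha$. Then $DX\ge(1-\gamma\vartheta)wI$ and $\operatorname{div}X=(N-\gamma\vartheta)w$. Choose

$$2c_0=1+N\kappa-\gamma(1+\kappa)>0,\qquad h=\tfrac12\operatorname{div}X-(1-\gamma\vartheta-c_0)w.$$

This gives $Q(X,h)\ge c_0we$, and (9) yields (7).

For (8), take the minus sign, $\gamma=2N+6/\kappa$ and $h=\frac12\operatorname{div}X+2w$. Now $DX\ge-wI$, so

$$Q(X,h)\ge w|\nabla v|^2+\big(\kappa(\gamma\vartheta-N)-2\big)w|v|^q.$$

Outside $B(y,\rho)$ we have $\vartheta\ge\frac12$, so $Q\ge we$. Inside, $Q\ge-Cwe$. Hence (9) gives $S\le C\int_{B(y,\rho)}we+C_R\mathcal E$. Multiplying by $\rho^\gamma$ and using $\rho^\gamma\le\rho^N$ gives (8). ∎

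### 4.3. Proof of Theorem 4

**The $L^\infty$ bound.** Fix $\gamma<\alpha$, and for each chart fix $R,\varepsilon$ as in Lemma 8. Finitely many of the balls $B_{R/4}$ cover $\overline\Omega$ through their charts. Let $m=\|u\|_\infty>0$ be attained at the point corresponding to $y\in B_{R/4}$.

Apply (7) with $\rho=\varepsilon^{-1}\|v\|_\infty^{q\kappa}\le Cm^{q\kappa}$. By (N), $|v|\ge cm$ on $B(y,cm^{q\kappa})$. Therefore

$$m^{q(1+\kappa(N-\gamma))}\le C\|u\|_q^q.$$

As $\gamma\uparrow\alpha$, the number $1+\kappa(N-\gamma)$ decreases to $\alpha$. This proves the bound.

**The $L^{\bar q}$ bound.** We work in one chart, with $R$ and $\varepsilon\le\frac12$ to be fixed. For small $\tau>0$ define, on $\overline B_R$,

$$\rho(x)=\tau+\max_{x_0\in\overline B_R}\big(\varepsilon^{-1}|v(x_0)|^{q\kappa}-\varepsilon|x-x_0|\big). \tag{10}$$

This function is $\varepsilon$-Lipschitz, $\rho\ge\tau$, and $|v|^{q\kappa}\le\varepsilon\rho$. For small $m_0$ and $\tau$ we have $\rho\le R/8$. No constant below depends on $\tau$.

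*Step 1: the test field.* Let $0\le\psi\in C_c(\mathbb R^N)$ with $\int\psi^N=|B_1|$. By the theorems of Brenier [6] and McCann [15], there is a convex $\varphi:\mathbb R^N\to\mathbb R$ with $|\nabla\varphi|\le1$ whose Alexandrov Hessian has determinant $\psi^N$ a.e. on $\{\psi>0\}$. By the arithmetic–geometric mean inequality, the measure $\nu=\Delta\varphi$ satisfies $\nu\ge N\psi\,dx$. Also $\nu(B(x,t))\le Ct^{N-1}$, because $|\nabla\varphi|\le1$.

Fix $0\le\eta\in C_c^\infty(B_1)$ with $\int\eta=1$ and $\eta>0$ on $\overline B_{1/2}$. Write $\eta_t=t^{-N}\eta(\cdot/t)$, and set

$$X(x)=(\nabla\varphi*\eta_{\rho(x)})(x),\qquad w(x)=(\nu*\eta_{\rho(x)})(x),\qquad\hat w(x)=\frac{\nu(B(x,\rho(x)))}{\rho(x)^N}.$$

The measure $D^2\varphi$ is positive semidefinite with trace $\nu$. Differentiating, we find that $X$ and $w$ are Lipschitz and that

$$|X|\le1,\qquad w\le C\hat w\le C/\rho,\qquad|\nabla w|\le C\hat w/\rho,\qquad|DX-H|\le C\varepsilon\hat w.$$

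Here $H(x)=(D^2\varphi*\eta_{\rho(x)})(x)$ is positive semidefinite with trace $w$.

Let $\chi\in C_c^\infty(B_{R/8})$ be a cutoff equal to $1$ on $B_{R/16}$. Take $Z=\chi X$ and $h=\frac{1+\kappa}2\chi w$. Then

$$Q(Z,h)\ge\tfrac\kappa2\chi we-C\varepsilon\chi\hat we-C_Re.$$

In (6) we use $|v||\nabla v|\le\varepsilon\rho e$ and $|h||v|\le C|v|^{q/2}$. The terms with $W$ are then at most $C\int|W||v|\sqrt e\le C\mathcal E$. We obtain

$$\int\chi we\le C(R+\varepsilon)\int\chi\hat we+C_R\mathcal E. \tag{11}$$

*Step 2: absorbing the error.* We use three observations.

- If $|x-y|<\rho(x)$, then $\rho(x)/2\le\rho(y)\le2\rho(x)$.
- If $|x-y|<\rho(y)/4$, then $|x-y|<\rho(x)/2$, so $\eta_{\rho(x)}(x-y)\ge c\rho(y)^{-N}$.
- In the double integrals below, exchanging $\chi(x)$ and $\chi(y)$ costs at most $C_R\int\rho\hat we\le C_R\mathcal E$.

Lemma 8 applies at each $y\in B_{R/8}$, with radius $\rho(y)/4$ and with $4\varepsilon$ in place of $\varepsilon$. By Fubini's theorem and (8),

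$$\begin{aligned}
\int\chi\hat we&\le C\int\frac{\chi(y)}{\rho(y)^N}\Big(\int_{B(y,2\rho(y))}e\Big)d\nu(y)+C_R\mathcal E\\
&\le C\int\frac{\chi(y)}{\rho(y)^N}\Big(\int_{B(y,\rho(y)/4)}e\Big)d\nu(y)+C_R\mathcal E\ \le\ C\int\chi we+C_R\mathcal E.
\end{aligned}$$

Now fix $R$ and $\varepsilon$ small. Then (11) gives $\int\chi we\le C\mathcal E$. Define

$$U(y)=\int\chi(x)\eta_{\rho(x)}(x-y)e(x)\,dx,$$

which does not depend on $\psi$. Since $\nu\ge N\psi\,dx$, we have $\int\psi U\le C\mathcal E$. By duality,

$$\|U\|_{N/(N-1)}\le C\mathcal E. \tag{12}$$

*Step 3: recovering $v$.* Let $y\in B_{R/32}$ satisfy $|v(y)|^{q\kappa}\ge\varepsilon\tau$. Let $x_0$ attain the maximum in (10) for $\rho(y)$, and put $\ell=|v(x_0)|^{q\kappa}$. From (10) and the Lipschitz bound,

$$|v(x_0)|\ge|v(y)|,\qquad|y-x_0|\le\ell/\varepsilon^2,\qquad\tau\le\ell/\varepsilon,\qquad\rho(x_0)=\tau+\ell/\varepsilon.$$

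For small $m_0$, the ball $B(x_0,\ell)$ lies in $B_{R/16}$. On this ball,

$$|v|^{q\kappa}\le\varepsilon(\rho-\tau)\le2\ell,\qquad\ell\le\rho\le3\ell/\varepsilon.$$

By (N) it follows that $U\ge c|v(x_0)|^q$ on $B(x_0,c\ell)$. So the Hardy–Littlewood maximal function satisfies $\mathcal MU(y)\ge c|v(y)|^q$. The maximal theorem and (12) give

$$\int_{B_{R/32}\cap\{|v|^{q\kappa}\ge\varepsilon\tau\}}|v|^{\bar q}\le C\mathcal E^{N/(N-1)}.$$

Let $\tau\to0$ and sum over a finite cover by charts. ∎

### 4.4. Proof of Theorem 1

Let $J_\theta'(u)=0$ and $-2t\le J_\theta(u)\le-t$. By Lemma 5, $\|u\|_q^q\le Ct$, and $\|u\|_\infty\to0$ uniformly as $t\to0$. The function $u$ solves the equation of Theorem 4 with $|V|\le|\xi|+\Lambda+2\mu$.

If $p\le\bar q$, then $r=p$, and Theorem 4 gives $\int|u|^r\le C\|u\|_q^p$. If $p>\bar q$, take $\alpha'=(r-\bar q)/(p-\bar q)>\alpha$. Then again

$$\int|u|^r\le\|u\|_\infty^{r-\bar q}\|u\|_{\bar q}^{\bar q}\le C\|u\|_q^p.$$

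In both cases (S$_r$) gives $|P(u)|=o(t^{p/q})=o(t^{1+N\kappa})$, uniformly in $(\theta,u)$. By Proposition 7, $J_1$ has a critical value in $[-2t,-c_*t]$ for every small $t$. Lemma 5 completes the proof. ∎

## 5. Generic potentials: proof of Theorem 2

Call a space *acyclic* if it is nonempty and its reduced singular homology with $\mathbb Z_2$ coefficients vanishes. We use the homological Borsuk–Ulam theorem [21]: an acyclic space with an involution admits no equivariant map to a finite-dimensional sphere with the antipodal involution.

Let $D_k$ be the set of $y\in Y$ for which the problem with potential $\xi+y$ has no solution with $0<\|u\|_\infty\le1/k$. If $y\notin\bigcup_kD_k$, there are nonzero solutions tending to $0$ in $L^\infty$. By Section 2 they tend to $0$ in $C^1$ and are eventually nodal. So it suffices to show that each $D_k$ is nowhere dense.

Suppose instead that $D_k$ is dense in an open ball $B\subset Y$. After changing $\xi$, we may assume that $B$ is centred at $0$, and we may shrink it. Put

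$$J^y(u)=J_1(u)+\tfrac12\int yu^2,\qquad T_yu=L^{-1}\big(g_1(\cdot,u)-yu\big),$$

so that $\nabla J^y=\mathrm{id}-T_y$. Let $K=\{L^{-1}h:\|h\|_s\le M\}$. This set is convex, symmetric and compact in $C^1(\overline\Omega)$. For $u\in K$,

$$\|g_1(\cdot,u)-yu\|_s\le CM^{q-1}+C\|y\|_sM.$$

Choose $B$ small and $M$ large, so that $T_y(K)\subset K$ for all $y\in B$. **All sublevel sets in this section are taken in $K$.**

We show that the sublevel sets of the $J^y$ are acyclic, and that they stay acyclic when we remove the even part of $f$ near zero. This will contradict the Borsuk–Ulam theorem. Steps 2 and 3 are an elementary argument suggested by microlocal sheaf theory [13].

We will twice use the following remark.

**(L)** *Let $F_j\to F$ uniformly on $K$, with all functions continuous. If $\{F_j<c\}$ is acyclic for all $j$ and all $c>c_0$, then $\{F<c\}$ is acyclic for all $c>c_0$.*

Indeed, any compact subset of $\{F<c\}$ lies in some $\{F_j<c'\}\subset\{F<c\}$ with $c'>c_0$.

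### Step 1. There is $t_0>0$ such that $\{J^y<c\}$ is acyclic for all $y\in B$ and $c>-t_0$

The inequalities (2) hold for $J^y$. So a critical point $u\in K$ with $J^y(u)\ge-t_0$ has $\|u\|_q^q\le2t_0/\kappa$. By compactness of $K$, we can choose $t_0$ so that this forces $\|u\|_\infty\le\min\{\delta/2,1/k\}$. By (L) we may assume $y\in D_k$, and then $0$ is the only such critical point.

The usual deformation lemma works inside $K$. To see this, approximate $T_y$ uniformly by a Lipschitz map $\tilde T:K\to K$. By convexity, the flow of a cutoff multiple of $\tilde T-\mathrm{id}$ preserves $K$. Hence $\{J^y<c\}\subset\{J^y<c'\}$ is a homotopy equivalence whenever $-t_0<c<c'$ and $0\notin[c,c']$.

For $c>0$, the sublevel set therefore has the homology of the convex set $K$. For $-t_0<c\le0$, it has the homology of $\{J^y<0\}$, by taking a direct limit.

It remains to treat the nonempty set $\{J^y<0\}$. Let $A$ be a compact subset of it. Choose $\phi\in K\setminus\{0\}$ with $\|\phi\|/\|\phi\|_2>\max_A\|u\|/\|u\|_2$; a small, rapidly oscillating test function will do. The segments from $A$ to $\phi$ form a compact set $\hat A\subset K\setminus\{0\}$. By (1), $J^y<0$ on $\tau\hat A$ for small $\tau>0$. By (2), $A$ can be shrunk to $\tau A$ within $\{J^y<0\}$. So $A$ contracts in $\{J^y<0\}$, and this set is acyclic.

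Call the sets $\{J^y<c\}$, with $y\in B$ and $c>-t_0$, *basic*.

### Step 2. Every nonempty union of finite intersections of basic sets is acyclic

We first treat intersections of $n$ basic sets, by induction on $n$. The bisection is the one in the classical proof of the Jordan–Brouwer theorem.

Write the intersection as $\{F_0<0\}\cap\{F_1<0\}\cap O$. Here $F_i=J^{y_i}-c_i$, and $O$ is the intersection of the other $n-2$ sets ($O=K$ if $n=2$). Since $B$ is convex, each

$$U_\theta=\{(1-\theta)F_0+\theta F_1<0\}\cap O$$

is an intersection of $n-1$ basic sets, hence acyclic. Put $V_{[a,b]}=U_a\cap U_b=\bigcap_{a\le\theta\le b}U_\theta$. For the midpoint $m$ of $[a,b]$,

$$V_{[a,m]}\cap V_{[m,b]}=V_{[a,b]},\qquad V_{[a,m]}\cup V_{[m,b]}=U_m.$$

By the Mayer–Vietoris sequence, the map

$$\tilde H_*(V_{[a,b]})\to\tilde H_*(V_{[a,m]})\oplus\tilde H_*(V_{[m,b]})$$

is injective. We include degree $-1$, which detects the empty set.

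A nonzero class in $\tilde H_*(V_{[0,1]})$ would thus remain nonzero in every $V_{I_j}$, for some nested intervals $I_j$ shrinking to a point $\theta$. But the open sets $V_{I_j}$ increase to the acyclic set $U_\theta$, so the class vanishes in one of them. Hence $V_{[0,1]}$ is acyclic.

The family of finite intersections is closed under intersection. Finite unions of its members are therefore acyclic, by Mayer–Vietoris and induction. Arbitrary unions follow by taking direct limits.

### Step 3. Adding a Lipschitz function of $u^2$

Choose $\sigma>0$ such that $\sigma\max_K\|u\|_2^2\le t_0/4$, and such that $2y\in B$ whenever $y\in C(\overline\Omega)$ and $\|y\|_\infty\le\sigma$.

*Claim: if $\Phi:K\to(-\infty,t_0/2]$ satisfies $|\Phi(u)-\Phi(v)|\le\sigma\|u^2-v^2\|_1$, then $\{J_1+\Phi<0\}$ is acyclic.*

The set is nonempty, since it contains $\{J_1<-t_0/2\}$. Let $v$ belong to it, and take $0<\varepsilon<t_0/4$ with $J_1(v)+\Phi(v)+\varepsilon<0$. By compactness there are finitely many $y_i\in C(\overline\Omega)$ with $\|y_i\|_\infty\le\sigma$ and

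$$\max_i\int y_i(u^2-v^2)>\sigma\|u^2-v^2\|_1-\varepsilon\qquad\text{for all }u\in K.$$

The sets

$$\Big\{u:\ J_1(u)+\int y_iu^2<\int y_iv^2-\Phi(v)-\varepsilon\Big\}$$

are basic, because the right side exceeds $-t_0$. Their intersection contains $v$ and lies in $\{J_1+\Phi<0\}$. Step 2 proves the claim.

### Step 4. Adding a Lipschitz function of $u|u|$

*Claim: if $\Psi:K\to(-\infty,t_0/4]$ satisfies*

$$|\Psi(u)-\Psi(v)|\le\sigma\big\|u|u|-v|v|\big\|_1, \tag{13}$$

*then $\{J_1+\Psi<c\}$ is acyclic for every $c>-t_0/4$.*

Let $0<\varepsilon<1$. Partition $\Omega$, up to a null set, into sets $\Omega_1,\dots,\Omega_n$ of positive measure on which every $u\in K$ oscillates by at most $\varepsilon$. Define $x=(x_1,\dots,x_n):K\to\mathbb R^n$ by

$$x_i(u)=\operatorname{sgn}\Big(\int_{\Omega_i}u\Big)\Big(\int_{\Omega_i}u^2-\varepsilon^2|\Omega_i|\Big)^+.$$

Where the second factor is positive, $u$ has a strict constant sign on $\Omega_i$. So $x$ is continuous. Moreover $\big|x_i(u)/|\Omega_i|-u|u|\big|\le C\varepsilon$ on $\Omega_i$. Hence

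$$\sum_i\big||x_i(u)|-|x_i(v)|\big|\le\|u^2-v^2\|_1,\qquad\big\|u|u|-v|v|\big\|_1\le|x(u)-x(v)|_{\ell^1}+C\varepsilon. \tag{14}$$

Let $\mathcal L_j$ be the set of functions $\Phi:\mathbb R^n\to(-\infty,t_0/2]$ that are $\sigma$-Lipschitz for the $\ell^1$ norm and even in each of the last $n-j$ variables. We show by induction on $j$ that

$$U(\Phi)=\{J_1+\Phi\circ x<0\}$$

is acyclic for $\Phi\in\mathcal L_j$. For $j=0$ this follows from Step 3 and the first inequality in (14).

Let $\Phi\in\mathcal L_j$ with $j\ge1$. Define $\Phi^\pm$ by replacing the $j$-th argument $a_j$ of $\Phi$ with $\pm|a_j|$, and let $\Phi^0=\min\{\Phi^+,\Phi^-\}$. These three functions lie in $\mathcal L_{j-1}$.

For $\Xi\in\{\Phi,\Phi^+,\Phi^-\}$, the open set $U(\Xi)$ lies in $U(\Phi^0)$. It contains the relatively closed set $U(\Phi^0)\cap\{x_j=0\}$. Excising this last set gives

$$H_*(U(\Phi^0),U(\Xi))=H_*^+(\Xi)\oplus H_*^-(\Xi),$$

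where $H_*^\pm(\Xi)$ is the homology of the same pair intersected with $\{\pm x_j>0\}$.

For $\Xi=\Phi^\pm$ the left side vanishes by the induction hypothesis. Since $\Phi=\Phi^\pm$ where $\pm a_j>0$, we get $H_*^\pm(\Phi)=H_*^\pm(\Phi^\pm)=0$. So $U(\Phi)$ has the homology of $U(\Phi^0)$, which is acyclic. This completes the induction.

Now put

$$\Phi(a)=\min\Big\{\frac{t_0}4,\ \min_{v\in K}\big(\Psi(v)+\sigma|a-x(v)|_{\ell^1}\big)\Big\}.$$

For $c>-t_0/4$ we have $\Phi-c\in\mathcal L_n$, so $\{J_1+\Phi\circ x<c\}$ is acyclic. By (13) and (14), $\Psi-C\varepsilon\le\Phi\circ x\le\Psi$. Letting $\varepsilon\to0$ and using (L) proves the claim.

### Step 5. The contradiction

By (S$_2$) there is $\delta'\in(0,\delta/4]$ with $|f_e(z,x)|\le2\sigma|x|$ for $|x|\le2\delta'$. Let $\tilde\zeta:\mathbb R\to[0,1]$ be continuous and even, equal to $1$ on $[-\delta',\delta']$ and supported in $[-2\delta',2\delta']$. Set

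$$\Psi(u)=\int_\Omega\int_0^{u(z)}\tilde\zeta(x)f_e(z,x)\,dx\,dz,\qquad\tilde J=J_1+\Psi.$$

Then (13) holds, and $|\Psi(u)|\le\sigma\|u\|_2^2\le t_0/4$ on $K$. By Step 4, the set $A_t=\{\tilde J<-t\}$ is acyclic for $0<t<t_0/4$.

The nonlinearity of $\tilde J$ is $g_\theta$ with $\theta=1-\tilde\zeta(x)$. It satisfies (1), so $\tilde J$ satisfies (2). By compactness, $\|u\|_q$ is bounded away from zero on $K\cap\{\|u\|_\infty\ge\delta'\}$. Hence, for small $t$,

$$\tilde J'(u)u\ge-2t+\kappa\|u\|_q^q>0\quad\text{whenever }u\in K,\ \tilde J(u)=-t,\ \|u\|_\infty\ge\delta'.$$

So a point of $A_t$ moving radially inwards cannot leave $A_t$ while $\|u\|_\infty\ge\delta'$. Thus $A_t$ deformation retracts onto $A_t'=A_t\cap\{\|u\|_\infty\le\delta'\}$, which is therefore acyclic.

On $\{\|u\|_\infty\le\delta'\}$, the functional $\tilde J$ equals the even functional $J_0$. So $A_t'$ is a symmetric subset of $J_0^{-t}$. By Lemma 6(2), $u\mapsto\Pi u/|\Pi u|$ is an odd map from $A_t'$ to a sphere. This contradicts the homological Borsuk–Ulam theorem and proves Theorem 2. ∎

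## References

For the classical perturbation theory see also [19, 20], and for the odd concave–convex Dirichlet problem see [7].

1. V. Adolfsson, L. Escauriaza, $C^{1,\alpha}$ domains and unique continuation at the boundary, *Comm. Pure Appl. Math.* 50 (1997).
2. A. Bahri, Topological results on a certain class of functionals and application, *J. Funct. Anal.* 41 (1981).
3. A. Bahri, H. Berestycki, A perturbation method in critical point theory and applications, *Trans. Amer. Math. Soc.* 267 (1981).
4. P. Bauman, Positive solutions of elliptic equations in nondivergence form and their adjoints, *Ark. Mat.* 22 (1984).
5. P. Bolle, On the Bolza problem, *J. Differential Equations* 152 (1999).
6. Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, *Comm. Pure Appl. Math.* 44 (1991).
7. A. Ambrosetti, H. Brezis, G. Cerami, Combined effects of concave and convex nonlinearities in some elliptic problems, *J. Funct. Anal.* 122 (1994).
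8. E. Fabes, D. Stroock, The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations, *Duke Math. J.* 51 (1984).
9. Geng Di, Existence of infinitely many solutions for elliptic boundary-value problems with nonsymmetrical critical nonlinearity, *Electron. J. Differential Equations* 2004, No. 134.
10. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985, Chapter 2.
11. N. Hirano, Existence of infinitely many solutions for sublinear elliptic problems, *J. Math. Anal. Appl.* 278 (2003).
12. R. Kajikiya, Multiple solutions of sublinear Lane–Emden elliptic equations, *Calc. Var. Partial Differential Equations* 26 (2006).
13. M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
14. S. Li, Z. Liu, Multiplicity of solutions for some elliptic equations involving critical and supercritical Sobolev exponents, *Topol. Methods Nonlinear Anal.* 28 (2006).
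15. R. McCann, A convexity principle for interacting gases, *Adv. Math.* 128 (1997).
16. N. S. Papageorgiou, V. D. Rădulescu, D. D. Repovš, Robin problems with a general potential and a superlinear reaction, arXiv:1706.03560.
17. N. S. Papageorgiou, V. D. Rădulescu, D. D. Repovš, Nonlinear, nonhomogeneous Robin problems with indefinite potential and general reaction, arXiv:2006.01633.
18. D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 35 (2018).
19. P. H. Rabinowitz, Multiple critical points of perturbed symmetric functionals, *Trans. Amer. Math. Soc.* 272 (1982).
20. M. Struwe, Infinitely many critical points for functionals which are not even and applications to superlinear boundary value problems, *Manuscripta Math.* 32 (1980).
21. J. W. Walker, A homology version of the Borsuk–Ulam theorem, *Amer. Math. Monthly* 90 (1983).
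22. X.-J. Wang, Neumann problems of semilinear elliptic equations involving critical Sobolev exponents, *J. Differential Equations* 93 (1991).
23. Z.-Q. Wang, Nonlinear boundary value problems with concave nonlinearities near the origin, *NoDEA* 8 (2001).
24. X. Zhong, W. Zou, Existence of infinitely many solutions for sublinear elliptic problems, *Glasgow Math. J.* 54 (2012).
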